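\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\eps}{\varepsilon}

\title{Hierarchical Clustering: One Tree for All Admissible Objective Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Kanade, Mallmann-Trenn and Mathieu characterized the \emph{admissible} cost functions for hierarchical clustering. For one of them, Dasgupta's, they proved that recursive $\phi$-approximate sparsest cut is an $O(\phi)$-approximation. For the family as a whole, the known ratios depend on the function and can be exponential in the number $n$ of points.

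We give a polynomial-time algorithm that never reads the cost function. Its output tree is an $O(\log n)$-approximation for all admissible functions simultaneously. The same tree is an $O(\phi)$-approximation, hence an $O(\sqrt{\log n})$-approximation, for all those that grow at least linearly, however fast. More generally, the ratio is $O(\sqrt{\log n\log K})$ if the price of a split doubles whenever the cluster grows by a factor $K$. All hidden constants are absolute. For every $K$, we show that the problem is equivalent, up to a constant factor in the ratio, to sparsest cut together with bicriteria balanced partitioning into $O(K)$ parts.

We also prove that every graph has one tree within a factor $48$ of optimal for all admissible functions, and that the worst-case ratio of recursive sparsest cut over the family is $\Theta(\phi\log n)$.
\end{abstract}

\section{Introduction}

A \emph{hierarchical clustering} of a weighted graph is a rooted binary tree whose leaves are the vertices. Each internal node stands for the cluster of leaves beneath it. When the weights are similarities, \citet{Das} proposed to charge a node with children $A$ and $B$ the weight $w(A,B)$ of the cut between them, at a price of $|A|+|B|$ per unit.

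\citet{CKMM} asked which other prices $g(|A|,|B|)$ are reasonable. They called a cost function \emph{admissible} if, on every input generated from an ultrametric, its minimizers are exactly the ground-truth trees, and they characterized these functions. Their approximation theorem is for Dasgupta's function: recursively taking a $\phi$-approximate sparsest cut gives ratio $27\phi/4$. By \citet{ARV}, this is $O(\sqrt{\log n})$.

\subsubsection*{Choosing an Objective Function}

Admissibility leaves a great deal of freedom. The family contains prices that grow logarithmically, and prices such as
\begin{equation}\label{eq:exp}
g(a,b)=\frac{(3^a-1)(3^b-1)}{ab}
\end{equation}
that grow exponentially. The axiom gives no reason to prefer one of them. This raises two questions. Can every admissible function be approximated within a ratio that does not depend on the function? And do different functions call for different trees?

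We show that the answer to the first question is yes, and that up to a constant factor the answer to the second is no.

\subsection*{Algorithmic Results}

The ratio we obtain involves only a \emph{lower} bound on the growth of the price. We call $g$ \emph{$K$-doubling} if $g(Ki,1)\ge 2g(i,1)$ for all integers $i\ge1$ with $Ki<n$. Every function is $n$-doubling, and~\eqref{eq:exp} is $2$-doubling. Every function for which $g(i,1)/(i+1)$ is non-decreasing is $3$-doubling. This last class contains Dasgupta's function and the whole family constructed in Section~3.2.1 of \citet{CKMM}.

\smallskip\noindent\textbf{Algorithms for Similarity Graphs}:
Up to a factor $2$, every admissible cost is a non-negative combination of $n-1$ \emph{threshold costs}. The $t$-th of these measures the weight cut until all clusters have size at most $t$, with the last cuts paid only in part. Fast-growing functions are sensitive to these partial payments, and greedy sparsest cuts lose a logarithmic factor on them. We avoid that loss by a Lagrangian argument. We then merge the trees for different thresholds into one, losing only a constant.

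\smallskip\noindent\textbf{Limits}:
We do not improve the ratio for Dasgupta's function itself, and we do not reach $O(\sqrt{\log n})$ for slowly growing functions. The remaining gap is exactly a question about flat partitions. An $O(\sqrt{\log n})$-approximation for all admissible functions exists if and only if bicriteria balanced partitioning has one for every number of parts.

\subsection{Summary of Our Contributions}

\begin{itemize}
\item \emph{Approximation (main result).} In polynomial time we compute one tree that is an $O(\sqrt{\log n\log K})$-approximation for every $K$ and every $K$-doubling admissible function. In terms of subroutines, its ratio is $O(\min\{\phi+\alpha_K,\ \phi\log K\})$, where $\alpha_K$ is the ratio for bicriteria partitioning into pieces of at least a $1/K$ fraction of the graph, defined in Section~\ref{sec:cuts} (Theorem~\ref{thm:main}).
\item \emph{Optimality of the reduction.} A $\rho$-approximation for $K$-doubling functions gives subroutines with $\phi=2\rho$ and $\alpha_K=3\rho$ (Theorem~\ref{thm:converse}).
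\item \emph{Structure.} We describe all admissible functions up to a factor $2$ (Theorem~\ref{thm:decomp}). Every graph has a tree within a factor $48$ of optimal for all of them (Corollary~\ref{cor:exist}).
\item \emph{Dissimilarities.} A greedy tree is a $2e/(e-1)$-approximation for all admissible value functions (Theorem~\ref{thm:dis}).
\item \emph{Recursive sparsest cut.} Its worst-case ratio is $\Theta(\phi\log n)$, already for $2$-doubling functions (Theorem~\ref{thm:rsc}).
\end{itemize}

\subsection{Related Work}

\citet{CC} independently proved the $O(\phi)$ bound for Dasgupta's function. They also considered prices $f(|A|+|B|)$, which need not be admissible. For these they obtained ratio $O(c_f\phi)$, where $c_f=\max_m f(m)/(f(m/2)-f(m/4))$. As they observe, this is weak when $f$ is exponential or logarithmic. \citet{RP} treat the same prices with a linear program; their ratio is $O(\log n)$ plus a term depending on the increments of $f$.

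For admissible functions, Remark~4.3 in the arXiv version of \citet{CKMM} states the ratio $O(f_n\phi)$, where $f_n=\max_m f(m)/f(\lceil m/3\rceil)$. This is exponential for~\eqref{eq:exp}, and Proposition~\ref{prop:log} shows that it fails for slowly growing functions. The closest recent work is by \citet{AT}, who prove an $O(\phi)$ bound for a family of admissible polynomials of degree at most three. Those polynomials are $3$-doubling.

\paragraph{On the techniques.}
Viewing a tree as one partition for each size threshold is the approach of \citet{CC}. Doubling is a standard tool for incremental clustering \citep{DL,LNRW}. The new step in our use of it is the treatment of partly paid cuts. Our subroutine in Section~\ref{sec:single} combines three known ideas: expanders in which boundary edges count as vertex weight \citep{Rac,SW,GRST}, improving a set by a minimum cut inside it \citep{LR}, and interpolating between two Lagrangian solutions \citep{JV,HKPS}. \citet{ST} studied the loss of recursive bisection for flat partitions.

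\section{Preliminaries}

\subsection{Notation}

The input is a graph $G=(V,E,w)$ with $n\ge 2$ vertices and total weight $W$. After scaling, the weights are non-negative integers. The \emph{weight} of a partition is the total weight of the edges between different parts. Logarithms are binary, $x_+=\max\{x,0\}$, and $H_n=\sum_{i=1}^n1/i$.

We identify a node of a cluster tree $T$ with its set of leaves. For $U\subseteq V$, the tree $T|_U$ is obtained by deleting the leaves outside $U$ and suppressing nodes with one child. When the ground set $U$ is clear, $\delta(S)=w(S,U\setminus S)$.

\subsection{Admissible Cost Functions}

A price function $g$ defines the cost
\[
\Gamma_g(T)=\sum_{N} w(A,B)\,g(|A|,|B|),
\]
where $N$ ranges over the internal nodes and $A,B$ are the children of $N$. Its minimum is $\OPT_g$. By Theorem~3.4 of \citet{CKMM}, $g$ is admissible if and only if
\begin{enumerate}
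\item all trees on a unit-weight clique of a given size have the same cost;
\item $g$ is symmetric; and
\item $g$ is strictly increasing in each argument.
\end{enumerate}
We use only these three properties. We assume throughout that $g(1,1)\ge0$, so that ratios are meaningful. We write $h(i)=g(i,1)$ and $h(0)=0$.

\subsection{Cut Problems}\label{sec:cuts}

Our algorithms call two subroutines, always on graphs with at most $n$ vertices. If these are randomized, we repeat each call and keep the best answer, so that all calls succeed with high probability.

The \emph{sparsity} of a cut $(A,B)$ is $w(A,B)/(|A||B|)$. The first subroutine returns a cut whose sparsity is within a factor $\phi$ of the minimum. One can take $\phi=O(\sqrt{\log n})$ \citep{ARV}.

Let $\sep_s$ be the least weight of a partition into parts of size at most $s$. The second subroutine receives an integer $s$ and a graph with $m\le Ks$ vertices. It returns a partition into parts of size at most $2s$, of weight at most $\alpha_K\sep_s$. We obtain it from the following result.

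\begin{theorem}[\citealp{KNS}]\label{thm:kns}
There is a randomized polynomial-time algorithm that partitions a weighted graph on $ks$ vertices into parts of size at most $2s$. The weight is $O(\sqrt{\log (ks)\log k})$ times the least weight of a partition into $k$ parts of size $s$.
\end{theorem}

Given $m$ vertices with $s<m\le Ks$, let $k=\lceil 2m/s\rceil\le 2K$. In a partition attaining $\sep_s$, merge two parts as long as their sizes sum to at most $s$. At most one part of size at most $s/2$ remains, so there are at most $k$ parts. Padding the graph with isolated vertices to size $ks\le3m$ therefore gives
\[
\alpha_K=O(\sqrt{\log n\log K}).
\]

\section{Decomposing Admissible Cost Functions}

\subsection{Threshold Costs}

\begin{definition}
For an integer $t\ge1$, let
\[
\theta_t(a,b)=\min\Big\{1,\ \frac{(a+b-t)_+}{\min\{a,b\}}\Big\}.
\]
The \emph{threshold cost} $C_t$ is the cost with price $\theta_t$. Its minimum over the trees on $G[U]$ is $\OPT_t(U)$, and $\OPT_t=\OPT_t(V)$.
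\end{definition}

A node is free if its size is at most $t$, and is paid in full if one of its children has size at least $t$.

\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] $C_t(T)$ is non-increasing in $t$, and is zero for $t\ge n$.
\item[(b)] If $U_1,\dots,U_r$ are disjoint, then $\sum_iC_t(T|_{U_i})\le C_t(T)$. Hence $\sum_i\OPT_t(U_i)\le\OPT_t$.
\item[(c)] The maximal clusters of $T$ of size at most $2t$ form a partition of weight at most $C_t(T)$. In particular $\sep_{2t}\le\OPT_t$.
\item[(d)] If trees $T_i$ on the parts of a partition of weight $y$ are joined arbitrarily, the result has $C_t\le y+\sum_iC_t(T_i)$. In particular $\OPT_t\le\sep_t$.
\end{enumerate}
\end{fact}
\begin{proof}
For $a\ge b$ we have $\theta_t(a,b)=(1-(t-a)_+/b)_+$. So $\theta_t$ is non-increasing in $t$ and non-decreasing in both arguments. This gives (a). It also gives (b), since restriction only shrinks the two children at which an edge is cut. Nodes larger than $2t$ are paid in full, which gives (c). Part (d) follows from $\theta_t\le1$.
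\end{proof}

The next lemma extracts cheap cuts from any tree.

\begin{lemma}\label{lem:path}
Let $T$ be a tree on a set $U$ of size $m$, and let $k$ be real with $0<k\le\min\{m-t,m/2\}$.
\begin{enumerate}
\item[(a)] There are sets $S_0,S_1\subseteq U$ of size at most $(m+k)/2$ and a number $p\in(0,1]$ with
\[
(1-p)|S_0|+p|S_1|=k,\qquad (1-p)\delta(S_0)+p\,\delta(S_1)\le C_t(T).
\]
\item[(b)] From $T$ one can compute a set $X$ with $k/2\le|X|\le m/2$ and $\delta(X)/|X|\le2C_t(T)/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Descend from the root through larger children, and let $N$ be the last node with $|N|>m-k$. It is internal because $m-k\ge t\ge1$. Let its children be $A,B$ with $|A|\ge|B|$. Put
\[
S_0=U\setminus N,\qquad S_1=U\setminus A,\qquad p=\frac{k-|S_0|}{|B|}.
\]
As $(m-k)/2<|A|\le m-k$, we have $|S_0|<k\le|S_1|\le(m+k)/2$ and $p\in(0,1]$. The first identity holds by the choice of $p$.

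Every proper ancestor of $N$ is paid in full. Also $p=(|N|-(m-k))/|B|\le\theta_t(|A|,|B|)$. Thus
\[
\delta(S_0)+p\,w(A,B)\le C_t(T).
\]
Since $\delta(S_1)\le\delta(S_0)+w(A,B)$, this proves (a).

For (b), take $X=S_0$ if $|S_0|\ge k/2$. Otherwise $p|B|>k/2$, and we let $X$ be the smaller of $S_1$ and $A$. Then $|X|\ge|B|>k/2$ and $\delta(X)/|X|\le C_t(T)/(p|B|)\le 2C_t(T)/k$.
\end{proof}

\subsection{Characterizing Admissible Functions up to a Factor of Two}

We also use a symmetrized version of $\theta_t$,
\[
\eta_t(a,b)=\min\Big\{1,\frac{(a+b-t)_+}{a}\Big\}+\min\Big\{1,\frac{(a+b-t)_+}{b}\Big\},
\]
which satisfies $\theta_t\le\eta_t\le2\theta_t$.

\begin{theorem}\label{thm:decomp}
Let $g$ be admissible and let $c_t=h(t)-h(t-1)\ge0$. For every tree $T$,
\[
\sum_{t=1}^{n-1}c_tC_t(T)\ \le\ \Gamma_g(T)\ \le\ 2\sum_{t=1}^{n-1}c_tC_t(T).
\]
Conversely, $\sum_tc_t\eta_t$ is admissible for every sequence with $c_1\ge0$ and $c_t>0$ for $t\ge2$.
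\end{theorem}
\begin{proof}
Evaluating a caterpillar shows that the unit clique on $m$ vertices costs $\kappa(m)=\sum_{i<m}i\,h(i)$. As all trees on a clique cost the same, for $a\ge b$ we get
\[
ab\,g(a,b)=\kappa(a+b)-\kappa(a)-\kappa(b)=\sum_{j=0}^{b-1}\Big[a\,h(a+j)+j\big(h(a+j)-h(j)\big)\Big].
\]
The $j$-th term lies between $a\,h(a+j)$ and $2a\,h(a+j)$. So $g(a,b)$ is between one and two times
\begin{equation}\label{eq:avg}
\frac1b\sum_{j=0}^{b-1}h(a+j)=\sum_tc_t\,\frac{\#\{0\le j<b:\ a+j\ge t\}}{b}=\sum_tc_t\theta_t(a,b).
\end{equation}
Summing over the nodes proves the first claim.

For the converse, let $\kappa_t(m)=m(m-t)_+$. Since $(a+b-t)_+-(a-t)_+=\min\{b,(a+b-t)_+\}$, we have
\[
ab\,\eta_t(a,b)=\kappa_t(a+b)-\kappa_t(a)-\kappa_t(b).
\]
So the cost of any tree on a unit clique telescopes to the same value. The first summand of $\eta_t$ equals $(1-(t-b)_+/a)_+$, and the second is symmetric to it. Hence $\eta_t$ is non-decreasing in both arguments. The sum over $t$ is strictly increasing because $\eta_{a+b}(a,b)=0<\eta_{a+b}(a+1,b)$.
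\end{proof}

The proof also shows that, for $\eps>0$, the price
\[
g_{s,\eps}(a,b)=\eta_s(a,b)+\eps(a+b-1)
\]
is admissible. It is $K$-doubling when $n\le Ks$: then $Ki<n$ forces $i<s$, so $h(i)=\eps i$, while $h(Ki)\ge\eps Ki$. Moreover,
\begin{equation}\label{eq:gs}
C_s(T)\le\Gamma_{g_{s,\eps}}(T)\le2C_s(T)+\eps nW.
\end{equation}

\section{Similarity-Based Inputs: A Single Threshold}\label{sec:single}

In this section we approximate one threshold cost using only sparsest cuts.

\begin{theorem}\label{thm:single}
For $|U|=m>t$, Algorithm~\ref{alg:split} runs in polynomial time and returns a tree on $U$ with $C_t=O(\phi\log(2m/t))\,\OPT_t(U)$.
\end{theorem}

The hard case is when $m$ barely exceeds $t$. We must then remove $k=m-t$ vertices, and we cannot afford to pay again for each fraction of them. Algorithm~\ref{alg:trim} offers a reward $\lambda$ for each removed vertex. It first encloses the profitable vertices in a set $R$ that misses a constant fraction of $U$. Inside $R$ it then optimizes exactly.

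\begin{algorithm}[ht]
\caption{$\textsc{Trim}(U,k,\lambda)$}\label{alg:trim}
\begin{algorithmic}[1]
\State $R\gets\emptyset$
\While{$|R|<2k$}
\State $Z\gets U\setminus R$, and $\mu(v)\gets1+\lfloor w(v,R)/\lambda\rfloor$ for $v\in Z$
\State\label{st:cut} Find a cut $(X,Z\setminus X)$ with $\mu(X)\le\mu(Z)/2$ that minimizes $\frac{w(X,Z\setminus X)}{\mu(X)\mu(Z\setminus X)}$ within a factor $\phi$
\State \textbf{if} $w(X,Z\setminus X)\le\lambda\mu(X)/2$ \textbf{then} $R\gets R\cup X$ \textbf{else} leave the loop
\EndWhile
\State\label{st:flow} \Return a set $S\subseteq R$ that minimizes $\delta(S)-\lambda|S|$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:trim}
Let $0<k\le\min\{m-t,m/10\}$ and $P=16\phi\,\OPT_t(U)$. For rational $\lambda>0$, Algorithm~\ref{alg:trim} runs in polynomial time and returns a set $S$ with $|S|\le0.7m$, $\delta(S)\le\lambda|S|$, and
\begin{equation}\label{eq:lag}
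\delta(S)+\lambda(k-|S|)\le P.
\end{equation}
If $\lambda\ge2W$, then $|S|\ge k$.
\end{lemma}

We first derive the theorem from the lemma.

\begin{algorithm}[ht]
\caption{$\textsc{Split}(U,t)$}\label{alg:split}
\begin{algorithmic}[1]
\State $m\gets|U|$; \textbf{if} $m\le t$ \textbf{then return} any tree on $U$
\State $k\gets\min\{m-t,m/10\}$
\State Run $\textsc{Trim}(U,k,2^j/(2m))$ for $j=0,1,\dots$ until it returns a set $S^+$ with $|S^+|\ge k$
\State Let $S^-$ be the previous output, or $\emptyset$ if $j=0$
\If{$k=m-t$}
\State Split off $S^-$ if it is non-empty, then split off $S^+\setminus S^-$, and finish arbitrarily
\Else
\State Split off $S^-$ if $|S^-|\ge k/2$, and $S^+$ otherwise; recurse on both sides
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Lemma~\ref{lem:trim}, the search over $j$ takes $O(\log(2+mW))$ steps. Let
\[
q=\frac{k-|S^-|}{|S^+|-|S^-|}\in(0,1].
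\]
We claim that
\begin{equation}\label{eq:two}
\delta(S^-)\le P\qquad\text{and}\qquad q\,\delta(S^+)\le2P.
\end{equation}
If $j=0$, then $\delta(S^+)\le|S^+|/(2m)<1$, so $\delta(S^+)=0$ and the claim holds. Otherwise $S^-$ and $S^+$ were computed with rewards $\lambda$ and $2\lambda$. Inequality~\eqref{eq:lag} for $S^-$ shows that $\delta(S^-)$ and $\lambda(k-|S^-|)$ are both at most $P$. Using~\eqref{eq:lag} for $S^+$ and the identity $q(|S^+|-k)=(1-q)(k-|S^-|)$, we get
\[
q\,\delta(S^+)\le qP+2\lambda(1-q)(k-|S^-|)\le2P.
\]

Suppose that $k=m-t$, so $t\ge0.9m$. Let $B=S^+\setminus S^-$ and $A=U\setminus(S^-\cup S^+)$. The sets $S^-,A,B$ all have size at most $t$, so only the first two splits are charged. Splitting off $S^-$ costs at most $P$. Since $|A|\ge0.2m$ and $|B|\le0.7m$, we have
\[
\min\{|A|,|B|\}\ge|B|/4\ge(|S^+|-|S^-|)/4.
\]
Also $|A|+|B|-t=k-|S^-|$, so $\theta_t(|A|,|B|)\le4q$. The second split thus costs at most $4q\,\delta(S^+)\le8P$.

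Suppose now that $k=m/10<m-t$. If $S^-$ is split off, the cost is at most $P$. Otherwise $q\ge(k/2)/(0.7m)=1/14$, and the cost is at most $28P$. In both cases each side has at most $0.95m$ vertices.

So a call on a set $U'$ pays $O(\phi)\OPT_t(U')$ for its own splits. Calls at the same depth act on disjoint sets, and by Fact~\ref{fact}(b) they pay $O(\phi)\OPT_t(U)$ in total. Sets larger than $t$ occur at only $O(\log(2m/t))$ depths.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
The loop maintains
\begin{equation}\label{eq:inv}
\delta(R)\le\lambda|R|/2.
\end{equation}
Indeed, $\lambda\mu(X)\le\lambda|X|+w(X,R)$, so adding $X$ changes $\delta(R)$ by $w(X,Z\setminus X)-w(X,R)\le\lambda|X|/2$. It follows that $\mu(Z)\le|Z|+\delta(R)/\lambda\le m$. Each added set has $|X|\le\mu(X)\le m/2$, so finally $|R|\le2k+m/2\le0.7m$.

In Step~\ref{st:cut} we have $|Z|>0.8m>1$, so a cut exists. Replace each $v\in Z$ by $\mu(v)$ copies joined by edges of weight larger than $\phi Wm^2$, and attach the edges of $v$ to one copy. The new graph has at most $m$ vertices. A $\phi$-approximate sparsest cut in it separates no two copies of a vertex, so it implements the step. Step~\ref{st:flow} minimizes $\delta(S)+\lambda|R\setminus S|$, which is a minimum source--sink cut problem. Comparing $S$ with $\emptyset$ gives $\delta(S)\le\lambda|S|$.

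If the loop ends with $|R|\ge2k$, then~\eqref{eq:inv} gives
\[
\delta(S)+\lambda(k-|S|)\le\delta(R)+\lambda(k-|R|)\le0.
\]
This proves~\eqref{eq:lag} and $|S|\ge k$. When $\lambda\ge2W$ every cut is accepted, so this is the case that occurs.

Otherwise $|R|<2k$ and the last cut was rejected. Its weighted sparsity exceeds $\lambda/(2m)$. Hence, for all $Y\subseteq Z$,
\[
w(Y,Z\setminus Y)\ge\frac{\lambda}{2\phi m}\,\mu(Y)\,\mu(Z\setminus Y).
\]
Apply Lemma~\ref{lem:path}(a) to a tree attaining $\OPT_t(U)$. Let $Q$ be either of the sets $S_0,S_1$, and put $Y=Q\setminus R$. Then $\mu(Z\setminus Y)\ge m-2k-(m+k)/2\ge m/4$. Since $\lambda\mu(v)\ge\max\{\lambda,w(v,R)\}$, we obtain
\[
\lambda|Y|+w(Y,R)\le2\lambda\mu(Y)\le16\phi\,w(Y,Z\setminus Y).
\]
An edge leaving $Q\cap R$ either leaves $Q$ or ends in $Y$. The edges from $Y$ to $Z\setminus Y$ leave $Q$ and do not touch $R$. Therefore
\begin{align*}
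\delta(Q\cap R)-\lambda|Q\cap R|
&\le\delta(Q)-w(Y,Z\setminus Y)+w(Y,R)+\lambda|Y|-\lambda|Q|\\
&\le16\phi\,\delta(Q)-\lambda|Q|.
\end{align*}
The left side is at least $\delta(S)-\lambda|S|$. Averaging over $Q=S_0,S_1$ with weights $1-p,p$ gives~\eqref{eq:lag}.
\end{proof}

\section{Similarity-Based Inputs: One Tree for All Cost Functions}

\subsection{Merging Trees}

\begin{theorem}\label{thm:merge}
Given trees $T_1,\dots,T_r$ on $V$, one can compute in polynomial time a tree $T$ with $C_t(T)\le24\min_iC_t(T_i)$ for every $t$.
\end{theorem}

Taking one optimal tree for each threshold and applying Theorem~\ref{thm:decomp} gives the following.

\begin{corollary}\label{cor:exist}
Every graph has a tree $T$ with $\Gamma_g(T)\le48\,\OPT_g$ for all admissible $g$.
\end{corollary}

The theorem rests on a lemma that improves a tree at a low threshold without harming it at high thresholds.

\begin{lemma}\label{lem:splice}
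Given trees $T,T'$ on $V$ and thresholds $t'<t$, one can compute in polynomial time a tree $T''$ with
\begin{enumerate}
\item[(i)] $C_s(T'')\le C_s(T)$ for all $s\ge t$, and
\item[(ii)] $C_{t'}(T'')\le2C_t(T)+3C_{t'}(T')$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
The function $c(t)=\min_iC_t(T_i)$ is non-increasing, and $c(n)=0$. Let $t_0$ be the least $t\ge1$ with $c(t)=0$, and let $T^0$ attain $c(t_0)$. While $t_j>1$, put $y_j=c(t_j-1)>0$ and let $t_{j+1}<t_j$ be the least $t\ge 1$ with $c(t)\le4y_j$. Obtain $T^{j+1}$ by applying Lemma~\ref{lem:splice} to $T^j$ and a tree attaining $c(t_{j+1})$, with thresholds $t_{j+1}<t_j$. Let $T$ be the last tree.

Write $x_j=C_{t_j}(T^j)$. Then $x_0=0$ and $x_{j+1}\le2x_j+12y_j$. Also $y_j>4y_{j-1}$ by the minimality of $t_j$. Induction gives $x_{j+1}\le24y_j$. For $t_{j+1}\le t<t_j$, property (i) now yields
\[
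C_t(T)\le C_t(T^{j+1})\le x_{j+1}\le24y_j\le24c(t).
\]
For $t\ge t_0$ it yields $C_t(T)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:splice}]
Call an internal node of $T$ \emph{fixed} if its price under $\theta_t$ is at least $1/2$. A fixed node is larger than $t$, so all its ancestors are fixed. We keep the splits at the fixed nodes. Their contribution to each $C_s$ is unchanged, and their contribution to $C_{t'}$ is at most twice their contribution to $C_t$.

The maximal nodes that are not fixed, leaves included, partition $V$. By Fact~\ref{fact}(b), it suffices to prove the lemma for $T|_U$ and $T'|_U$ on each such node $U$. Let $m=|U|$ and $C'=C_{t'}(T'|_U)$. If $m\le t$, use $T'|_U$.

Otherwise let $x=m-t>0$ and $k=\min\{m-t',m/2\}$. The \emph{ratio} of a cut of $U$ is its weight divided by the size of its smaller side. Call a cut \emph{eligible} if both sides have at least $x$ vertices, and hence at most $t$. Consider a tree on $U$ whose root cut is eligible and has ratio $r$. For $s\ge t$ its cost $C_s$ is exactly $r(m-s)_+$. If the two subtrees of its root are restrictions of $T'$, then its cost $C_{t'}$ is at most $rk+C'$.

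Since $U$ is not fixed, both of its children in $T$ have more than $2x$ vertices. So its cut in $T$ is eligible; let $r_0$ be the ratio of this cut. Any eligible root cut of ratio at most $r_0$ gives (i). We choose one as follows, and put restrictions of $T'$ below it.

If $k\le2x$, keep the old cut. Then $r_0k\le2r_0x=2C_t(T|_U)$, which gives (ii).

If $k>2x$, Lemma~\ref{lem:path}(b) applied to $T'|_U$ and $t'$ gives an eligible cut of ratio at most $2C'/k$. Use this cut or the old one, whichever has the smaller ratio. Then $C_{t'}\le2C'+C'$, which again gives (ii).
\end{proof}

\subsection{The Approximation Algorithm}

We now prove the main result. For any $K$ for which the second subroutine is not supplied, read $\alpha_K=\infty$.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that receives only $G$ and outputs a tree $T$ with the following property. For every integer $2\le K\le n$ and every $K$-doubling admissible $g$,
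\[
\Gamma_g(T)=O\big(\min\{\phi+\alpha_K,\ \phi\log K\}\big)\,\OPT_g,
\]
with an absolute constant. With the subroutines of Section~\ref{sec:cuts}, the ratio is $O(\sqrt{\log n\log K})$ with high probability. In particular it is $O(\log n)$ for every admissible $g$.
\end{theorem}
\begin{proof}
Fix $K$ and $t$, and consider a set $U$ with $|U|\le2Kt$. We build two trees on $U$.
\begin{itemize}
\item The first is $\textsc{Split}(U,t)$. It has $C_t=O(\phi\log K)\OPT_t(U)$.
\item For the second, call the partitioning subroutine with $s=2t$, and run \textsc{Split} on each part. The partition weighs at most $\alpha_K\OPT_t(U)$ by Fact~\ref{fact}(c). Its parts have size at most $4t$. By Theorem~\ref{thm:single} and Fact~\ref{fact}(b,d), this tree has $C_t=O(\phi+\alpha_K)\OPT_t(U)$.
\end{itemize}
Call the cheaper one the \emph{local tree} of $U$. Its cost is at most $\rho_K\OPT_t(U)$, where $\rho_K=O(\min\{\phi+\alpha_K,\phi\log K\})$.

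Define trees $T_{t,K}$ for $t=n-1,\dots,1$ as follows. If $n\le2Kt$, take the local tree of $V$. Otherwise take the maximal clusters of size at most $2Kt$ in $T_{Kt,K}$, build their local trees for threshold $t$, and join these arbitrarily. In the second case Fact~\ref{fact}(b,c,d) gives
\[
C_t(T_{t,K})\le C_{Kt}(T_{Kt,K})+\rho_K\OPT_t.
\]
Hence $C_t(T_{t,K})\le\rho_K\sum_{j\ge0}\OPT_{K^jt}$ in both cases. The algorithm applies Theorem~\ref{thm:merge} to all $O(n^2)$ trees $T_{t,K}$ and outputs the result $T$.

Now let $g$ be admissible and $K$-doubling. By Theorem~\ref{thm:decomp},
\[
\Gamma_g(T)\le48\rho_K\sum_{j\ge0}\sum_tc_t\OPT_{K^jt}.
\]
Put $d_u=\OPT_u-\OPT_{u+1}\ge0$. For $u<n$, the doubling property and monotonicity give $h(\lfloor u/K^j\rfloor)\le2^{-j}h(u)$. Thus
\[
\sum_tc_t\OPT_{K^jt}=\sum_{u<n}d_u\,h(\lfloor u/K^j\rfloor)\le2^{-j}\sum_{u<n}d_u\,h(u)=2^{-j}\sum_tc_t\OPT_t\le2^{-j}\OPT_g.
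\]
The last step is the lower bound of Theorem~\ref{thm:decomp}, applied to an optimal tree for $g$. Summing over $j$ gives $\Gamma_g(T)\le96\rho_K\OPT_g$.
\end{proof}

\subsection{Both Subroutines Are Necessary}

The converse holds even for algorithms that are told the cost function.

\begin{theorem}\label{thm:converse}
Let $K\ge2$. Suppose a polynomial-time algorithm takes a graph with at most $n$ vertices and the values of a $K$-doubling admissible function, and returns a $\rho$-approximate tree. Then there are polynomial-time subroutines with $\phi=2\rho$ and $\alpha_K=3\rho$.
\end{theorem}
\begin{proof}
Let the given graph have $m\le n$ vertices. Instances of either problem with optimum zero are solved by computing connected components, so assume the optimum is positive.

For partitioning with $m\le Ks$, run the algorithm on $g=g_{s,\eps}$ with $\eps=1/(mW)$. By~\eqref{eq:gs} and Fact~\ref{fact}(d), $\OPT_g\le2\sep_s+1\le3\sep_s$. So the output has $C_s\le3\rho\,\sep_s$, and Fact~\ref{fact}(c) gives the partition.

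For sparsest cut, use $g=g_{m-1,\eps}$ with $\eps=1/(m^2W)$. This is $K$-doubling since $m\le K(m-1)$. The price $\eta_{m-1}$ is $m/(ab)$ at the root and zero elsewhere. So a tree costs $m$ times the sparsity of its root cut, plus at most $1/m$. The minimum sparsity $\sigma$ is at least $1/m^2$, so $\OPT_g\le2m\sigma$. The root cut of the output therefore has sparsity at most $2\rho\sigma$.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:main} and~\ref{thm:converse}, the best polynomial-time ratio for the $K$-doubling functions is $\Theta(\phi+\alpha_K)$, taken with the best possible subroutines. For constant $K$ it is $\Theta(\phi)$, and for the whole admissible family it is $\Theta(\phi+\alpha_n)$. Any improvement of Theorem~\ref{thm:kns} carries over to Theorem~\ref{thm:main}.
\end{remark}

\section{Dissimilarity-Based Inputs}

For dissimilarities, the admissible functions are the same and $\Gamma_g$ is maximized \citep[Section~3.2.2]{CKMM}. Here the threshold decomposition gives a constant ratio directly.

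\begin{theorem}\label{thm:dis}
Let $T^\circ$ be the tree obtained by repeatedly splitting off a vertex of maximum weighted degree in the remaining graph. For every admissible $g$ and every tree $T$,
\[
\Gamma_g(T^\circ)\ge\tfrac12(1-1/e)\,\Gamma_g(T).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:decomp}, it suffices to show that $C_t(T^\circ)\ge(1-1/e)C_t(T)$ for $t<n$. Let $k=n-t$. Then $C_t(T^\circ)$ is the weight of the edges touching the first $k$ removed vertices.

Suppose $k\ge n/2$. A removal from a graph on $m$ vertices deletes at least a $2/m$ fraction of its weight. So the weight left after $k$ removals is at most $Wt(t-1)/(n(n-1))\le W/4$. Thus $C_t(T^\circ)\ge3W/4$, while $C_t(T)\le W$.

Suppose $k<n/2$, and use the notation from the proof of Lemma~\ref{lem:path} for $T$. As $t>n/2$, only $N$ and its ancestors are charged, and the price at $N$ is $p$. Add to $S_0$ a uniformly random set of $k-|S_0|$ vertices of $B$. The resulting $k$-set touches every edge cut above $N$. It touches each edge cut at $N$ with probability $p$. So some $k$-set touches weight at least $C_t(T)$. The greedy choice of $k$ vertices covers at least a $1-1/e$ fraction of the weight covered by any $k$ vertices \citep{NWF}.
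\end{proof}

\section{Worst-Case Analysis of Recursive Sparsest Cut}

The algorithm analyzed by \citet{CKMM} cannot achieve the guarantee of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rsc}
Recursive $\phi$-sparsest cut has ratio at most $16\phi H_n$ for every admissible function. For every even $n\ge4$, there are a graph and a $2$-doubling admissible function on which its ratio can be at least $\phi(H_{n/2}-1)/3$. For $\phi=1$ this happens under every tie-breaking rule.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Fix $t$. Let $N$ be a node of the output $T$, of size $m>t$, with children $A,B$ and $b=|B|\le|A|$. Put $k=\min\{m-t,m/2\}\ge(m-t)/2$. By Lemma~\ref{lem:path}(b), $G[N]$ has a cut of sparsity at most $4\OPT_t(N)/(km)$. Hence $w(A,B)/b\le4\phi\,\OPT_t(N)/k$, and $N$ contributes at most
\[
8\phi\,\ell(N)\,\OPT_t(N),\qquad\text{where }\ \ell(N)=\frac{\min\{b,m-t\}}{m-t}.
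\]
Let $T^*$ attain $\OPT_t$. By the monotonicity of $\theta_t$, $\OPT_t(N)$ is at most the amount that $T^*$ pays for the edges inside $N$. The nodes of $T$ containing a given edge lie on a path from the root. At each step down this path, $m-t$ drops by at least $b$. So the values $\ell(N)$ on the path sum to at most $H_n$. Thus $C_t(T)\le8\phi H_n\OPT_t$, and Theorem~\ref{thm:decomp} completes the bound.

\emph{Lower bound.} Let $t=n/2$. Take a unit clique $Q$ on $t$ vertices, and a vertex $z$ joined to one vertex of $Q$ by a unit edge. Add leaves $v_2,\dots,v_t$, with $w(z,v_j)=\phi/j$. Consider the cluster $Q\cup\{z,v_2,\dots,v_j\}$ for $2\le j\le t$. Splitting off $v_j$ has sparsity $\phi/(j(t+j-1))<\phi/(jt)$. The other cuts are of three kinds.
\begin{itemize}
\item A cut that splits $Q$ has sparsity at least $(t-1)/t^2\ge1/(jt)$.
\item A cut that separates $z$ from all of $Q$ has weight at least $1$, and the side of $z$ has at most $j$ vertices. Its sparsity is at least $1/(jt)$.
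\item A cut that splits off any other set of leaves has larger sparsity than the cut at $v_j$.
\end{itemize}
So the algorithm may remove $v_t,\dots,v_2$ in this order, and for $\phi=1$ it must. Its tree then has $C_t\ge\phi(H_t-1)$. Splitting off $Q$ first gives $C_t=1$. Now apply~\eqref{eq:gs} to $g_{t,\eps}$ with $\eps=1/(nW)$.
\end{proof}

Recursive sparsest cut also fails for a fixed function of slow growth. Let $g_{\log}=\sum_t\log(1+1/t)\,\eta_t$, which is admissible by Theorem~\ref{thm:decomp}. Identity~\eqref{eq:avg}, applied to the sequence $h(i)=\log(i+1)$, gives
\[
\tfrac12\log(a+b)\le g_{\log}(a,b)\le2\log(a+b).
\]
Tripling a cluster changes this price by only a constant factor. The bound $O(f_n\phi)$ quoted in the introduction would therefore give a constant ratio for $\phi=1$.

\begin{proposition}\label{prop:log}
On an infinite family of graphs, recursive exact sparsest cut has ratio $\Omega(\sqrt{\log n})$ for $g_{\log}$.
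\end{proposition}
\begin{proof}
Let $k=2^{d^2}$. Take the Cartesian product of the unit-weight cube $\{0,1\}^d$ and a clique on $k$ vertices with edge weights $4/k$. Then $\log n=d^2+d$.

Consider the product of the clique with a subcube of positive dimension, with $m$ vertices in all. Its Laplacian eigenvalues have the form $2i$ or $2i+4$. The least positive one is $2$, and its eigenspace is spanned by the centered coordinate functions of the subcube. So every cut has sparsity at least $2/m$, with equality exactly when its indicator is an affine function of these coordinates. A non-constant affine function with values in $\{0,1\}$ depends on a single coordinate.

The algorithm therefore cuts all cube edges, of total weight $nd/2$, in clusters of size at least $k$. This costs at least $nd^3/4$. Alternatively, separate the $k$ cubes first. The clique edges have weight at most $2n$ and price at most $4d^2$, and the cube edges have price at most $2d$. Hence $\OPT_{g_{\log}}\le9nd^2$, and the ratio is at least $d/36$.
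\end{proof}

\end{document}
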